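\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
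\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fin}{Fin}

\title[Splitting when the continuum is large]{Splitting reduced powers over ultrapowers when the continuum is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah proved that, under the Continuum Hypothesis, the quotient map from the reduced power $B^\infty$ onto the ultrapower $B^\cU$ has a right inverse for all separable structures $B$ exactly when $\cU$ is a P-point. We show that the existence of such an ultrafilter is compatible with every possible value of the continuum. For every uncountable $\kappa=\kappa^{<\kappa}$ we construct a model of $\fp=\fc=\kappa$ in which the ultrafilters with this property are exactly the $P_\fc$-points. In this model the property can be tested on $(\bbN,<)$ or on any one UHF algebra. The passage from P-points to $P_\fc$-points is unavoidable: if $\fp=\fc$, then the assertion that every P-point has this property is equivalent to the Continuum Hypothesis.
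\end{abstract}

\maketitle

A countable, or separable metric, structure $B$ has two familiar countably saturated extensions. The reduced power $B^\infty$ modulo the Fr\'echet ideal admits reindexing arguments, while the ultrapower $B^\cU$ by a nonprincipal ultrafilter on $\bbN$ obeys \L o\'s's Theorem. They are connected by the quotient map $\pi_\cU\colon B^\infty\to B^\cU$. A \emph{right inverse} of $\pi_\cU$ is a homomorphism $\Theta\colon B^\cU\to B^\infty$ with $\pi_\cU\circ\Theta=\id$. Such a map carries any construction made in the ultrapower back to the reduced power.

Prompted by a problem from the classification of nuclear \cstar-algebras, Farah proved two theorems about right inverses, both assuming the Continuum Hypothesis (CH). First, there is an ultrafilter $\cU$ such that $\pi_\cU$ has a right inverse for every separable $B$ in a separable language (\cite[Theorem~B]{Fa}). Second, the ultrafilters with this property are precisely the P-points (\cite[Theorem~C]{Fa}).

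Later work points to the importance of CH here. Farah and Shelah found a forcing extension in which no ultrapower of $(\bbN,<)$, or of any countable structure with a quantifier-free order property, embeds into a reduced power of a countable structure modulo the Fr\'echet ideal (\cite[Theorem~C]{FaSh}). So the first theorem is not provable in ZFC. Moreover, its proof uses the saturation of $B^\infty$. De Bondt, Farah and Vignati showed that when CH fails, $B^\infty$ is not saturated unless its theory is stable (\cite{DFV}). As far as we know, no model of $\neg$CH satisfying the conclusion of the first theorem was known.

Our main result extends the characterization to a large continuum. The \emph{positive order property} (Definition~\ref{D.POP}) holds for $(\bbN,<)$ and for all UHF algebras. The \emph{$\lambda$-small} structures (Definition~\ref{D.small}) include the separable structures in languages of cardinality less than $\lambda$. A \emph{strong} right inverse is the identity on $B$ and respects all formulas coordinatewise (\S\ref{S.powers}).

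\begin{thm}\label{T.main}
Suppose that $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. There is a ccc forcing extension in which $\fc=\kappa$, Martin's Axiom for $\sigma$-linked posets holds (so $\fp=\fc$ and $P_\fc$-points exist), and the following are equivalent for every nonprincipal ultrafilter $\cU$ on $\bbN$.
\begin{enumerate}
\item\label{m.all} $\pi_\cU$ has a right inverse for every separable metric structure in a separable language.
\item\label{m.one} $\pi_\cU$ has a right inverse for some separable structure with the positive order property.
\item\label{m.strong} $\pi_\cU$ has a strong right inverse for every $\fc$-small structure.
\item\label{m.P} $\cU$ is a $P_\fc$-point.
\end{enumerate}
\end{thm}

Under CH the $P_\fc$-points are the P-points, and the equivalence of \eqref{m.all} and \eqref{m.P} is Farah's. If one asks only for a single ultrafilter, then the continuum may take any value, singular ones included.

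\begin{thm}\label{T.any}
Suppose that $\kappa^{\aleph_0}=\kappa$ and that $\lambda\leq\kappa$ is regular and uncountable. There is a ccc forcing extension in which $\fc=\kappa$ and there is a nonprincipal ultrafilter $\cU$, generated by a $\subseteq^*$-decreasing sequence of length $\lambda$, such that $\pi_\cU$ has a strong right inverse for every $\lambda$-small structure. In particular, this holds for every separable metric structure in a separable language.
\end{thm}

Thus the conclusion of Farah's first theorem puts no restriction on $\fc$. The conclusion of the second, taken literally, behaves differently.

\begin{thm}\label{T.CH}
Assume $\fp=\fc$, and let $B$ be a separable structure in a separable language with the positive order property. Then $\pi_\cU\colon B^\infty\to B^\cU$ has a right inverse for every P-point $\cU$ if and only if CH holds.
\end{thm}

The closest precedents concern embeddings. Laver proved it consistent with $\neg$CH that every linear order of cardinality $\fc$ embeds into $(\bbN^\bbN,<^*)$ (\cite{La}). Baumgartner, Frankiewicz and Zbierski proved the analogous result for Boolean algebras and $\mathcal P(\bbN)/\Fin$, together with Martin's Axiom (\cite{BFZ}). See also \cite{Wo} for related work on ultrapowers without CH. From \cite{La} and \cite{BFZ} we take the idea of realizing types one at a time by finite approximations, and of proving the chain condition for the whole iteration at once.

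A right inverse is more than an embedding, since each value must agree with a prescribed sequence on a set in $\cU$. On that set nothing is generic, and Hausdorff gaps may appear. In Theorem~\ref{T.main}, moreover, the ultrafilter is only chosen in the final model. We deal with both problems by making the prescription only on sets along which countably many Cohen reals converge. Every P-point contains such a set, and one of these Cohen reals can be used to push unwanted coordinates out of it. This device is related to Todorcevic's observation that a Cohen real turns a gap into a destructible one (see \cite{ToFa}).

In \S\ref{S.prelim} the existence of right inverses is reduced to combinatorics on $\bbN$. In \S\ref{S.POP} we prove, in ZFC, the fact behind all of our necessity results. The iteration is defined in \S\ref{S.iteration} and its chain condition is proved in \S\ref{S.ccc}. Theorems~\ref{T.main}--\ref{T.CH} are proved in \S\ref{S.proofs}. The case of \cstar-algebras is treated in \S\ref{S.Cstar}, and \S\ref{S.remarks} lists what remains open.

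\section{Preliminaries}\label{S.prelim}

For metric structures see \cite{BYBHU}. Several sorts are allowed, and a classical structure is given the discrete metric, with $0$ standing for truth. For iterated forcing see \cite{Ku}, and for cardinal invariants see \cite{Bl}. `Almost all' means all but finitely many, and $\cU$ always denotes a nonprincipal ultrafilter on $\bbN$.

\subsection{Reduced powers}\label{S.powers}
Elements of $B^\infty$ and $B^\cU$ are represented by sequences $(a(k))_{k\in\bbN}$ lying in one sort of $B$. Function symbols act pointwise. Predicates, including the metric $\dist$, are evaluated by $\limsup_k$ in $B^\infty$ and by $\lim_{k\to\cU}$ in $B^\cU$. A \emph{homomorphism} commutes with the function symbols and does not increase the value of any predicate. A right inverse $\Theta$ of $\pi_\cU$ is \emph{strong} if it is the identity on the diagonal copy of $B$ and
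\begin{equation}\label{E.strong}
\lim_{k\to\infty}\varphi^B(\Theta(\bar a)(k))=\varphi^{B^\cU}(\bar a)
\end{equation}
for every formula $\varphi$ and every $\bar a$ in $B^\cU$.

\begin{definition}\label{D.small}
Let $\lambda$ be uncountable. A structure $B$ is \emph{$\lambda$-small} if there are sets $\cF$ and $\cD$ of cardinality less than $\lambda$ as follows.
\begin{enumerate}
\item $\cF$ is a set of formulas, and every formula is uniformly approximable on $B$ by members of $\cF$.
\item $\cD$ is a set of sequences in sorts of $B$, and every sequence in a sort of $B$ lies in the closure of the range of some $d\in\cD$.
\end{enumerate}
\end{definition}

A separable structure in a separable language is $\aleph_1$-small. A structure of density $\aleph_n<\lambda$, where $n$ is finite, in a language of cardinality less than $\lambda$ is $\lambda$-small, since the countable subsets of $\aleph_n$ have cofinality at most $\aleph_n$.

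\subsection{Transversals}
We write $f=_\cU g$ if $\{k: f(k)=g(k)\}\in\cU$.

\begin{definition}
Let $\cR$ be a set of finitary relations on $\bbN$. A set $\cG\subseteq\bbN^\bbN$ is an \emph{$\cR$-transversal} of $\cU$ if it meets every $=_\cU$-class and, for all $R\in\cR$ and $g_1,\dots,g_l\in\cG$, the set $\{k: R(g_1(k),\dots,g_l(k))\}$ is finite or cofinite.
\end{definition}

\begin{lemma}\label{L.transversal}
If $B$ is $\lambda$-small and $\cU$ has an $\cR$-transversal whenever $|\cR|<\lambda$, then $\pi_\cU\colon B^\infty\to B^\cU$ has a strong right inverse.
\end{lemma}

\begin{proof}
Let $\cR$ consist of the relations
\[
\{\bar m:\varphi^B(d_1(m_1),\dots,d_l(m_l))<q\},
\]
for $\varphi\in\cF$, $d_i\in\cD$ and rational $q$, together with those obtained from them by fixing some arguments. Let $\cG$ be an $\cR$-transversal. Suppose that each $g_i$ is in $\cG$ or is constant. Then the bounded sequence
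\[
\varphi^B(d_1(g_1(k)),\dots,d_l(g_l(k)))
\]
is eventually on one side of each rational, so it converges. By approximation this holds for all formulas $\varphi$. The limit is of course the $\cU$-limit.

Every $a\in B^\cU$ is represented by $d\circ f$ for some $d\in\cD$ and $f\in\bbN^\bbN$, and hence by $d\circ g$ for some $g\in\cG$. Let $\Theta(a)$ be the class of $d\circ g$ in $B^\infty$. Convergence for the formula $\dist(x,y)$ shows that $\Theta$ is well defined, and then \eqref{E.strong} holds. Applied to the predicates and to the formulas $\dist(F(\bar x),y)$, \eqref{E.strong} shows that $\Theta$ is a homomorphism. Clearly $\pi_\cU\circ\Theta=\id$.

Finally, suppose that $d\circ g$ represents $b\in B$. Then $b$ is in the closure of the range of $d$, and $\dist(d(g(k)),d(m))\to\dist(b,d(m))$ for every $m$. Hence $d(g(k))\to b$, that is, $\Theta(b)=b$.
\end{proof}

\subsection{P-points and centered families}
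A \emph{pseudointersection} of a family of sets is a set almost included in each of them. The ultrafilter $\cU$ is a \emph{$P_\lambda$-point} if any fewer than $\lambda$ of its members have a pseudointersection in $\cU$. A \emph{P-point} is a $P_{\aleph_1}$-point. If $\fp=\fc$, then $\fc$ is regular, $2^{<\fc}=\fc$, $P_\fc$-points exist, and Martin's Axiom holds for $\sigma$-centered posets (the last fact is Bell's theorem; see \cite{Bl}).

For $S\subseteq\bbN^2$ let $S(k)=\{m:(k,m)\in S\}$.

\begin{definition}
A family $\cS$ of subsets of $\bbN^2$ is \emph{centered} if for every finite $\cS_0\subseteq\cS$ the set $\bigcap_{S\in\cS_0}S(k)$ is nonempty for almost all $k$. We say that $\cU$ \emph{fills} $\cS$ if there are $Y\in\cU$ and $g\colon Y\to\bbN$ such that, for each $S\in\cS$, we have $g(k)\in S(k)$ for almost all $k\in Y$.
\end{definition}

By diagonalization, every $\cU$ fills every countable centered family.

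\section{The positive order property}\label{S.POP}

Call a formula \emph{positive} if it is built from atomic formulas using $\inf$ and continuous connectives that are nondecreasing in each argument. In the classical case this includes the positive existential formulas. If $\Theta\colon B^\cU\to B^\infty$ is a homomorphism and $\varphi$ is positive, then
\begin{equation}\label{E.positive}
\limsup_k\varphi^B(\Theta(\bar a)(k))\leq\varphi^{B^\cU}(\bar a).
\end{equation}
For atomic formulas this follows from the definition of a homomorphism. It passes through the connectives by monotonicity, and through $\inf$ by applying $\Theta$ to approximate witnesses.

\begin{definition}\label{D.POP}
A structure $B$ has the \emph{positive order property} if there are $\e>0$ and nonnegative positive formulas $\varphi_0(x,y)$ and $\varphi_1(x,y)$, where $x$ and $y$ may be tuples, such that the following hold in $B$.
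\begin{enumerate}
\item $\max(\varphi_0(x,y),\varphi_1(x,y))\geq\e$ for all $x$ and $y$.
\item For every $k$ there are $a^k_i$ and $b^k_i$, for $i\leq k$, such that $\varphi_0(b^k_l,a^k_i)=0$ if $i<l$ and $\varphi_1(b^k_l,a^k_i)=0$ if $l\leq i$.
\end{enumerate}
\end{definition}

\begin{example}
In $(\bbN,<)$ use the formulas $y<x$ and $x<y$, with $a^k_i=2i+1$ and $b^k_l=2l$. Any unstable classical structure acquires the property once a formula with the order property and its negation are both named by predicates. For \cstar-algebras see Lemma~\ref{L.UHF}.
\end{example}

\begin{prop}\label{P.necessary}
Suppose that $B$ is separable, that it has the positive order property, and that $\pi_\cU\colon B^\infty\to B^\cU$ has a right inverse. If $\cU$ fills every centered family of cardinality less than $\lambda$, then $\cU$ is a $P_\lambda$-point. In particular, $\cU$ is a P-point.
\end{prop}

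\begin{proof}
Suppose not, and let $\mu<\lambda$ be least such that some $\mu$ members of $\cU$ have no pseudointersection in $\cU$. By minimality we may take these to be $Z_\alpha$, for $\alpha<\mu$, where $Z_\gamma\subseteq^*Z_\alpha$ and $Z_\alpha\setminus Z_\gamma$ is infinite whenever $\alpha<\gamma$. Put
\[
h_\alpha(k)=|\{i<k:i\notin Z_\alpha\}|.
\]
If $\alpha<\gamma$, then $h_\alpha(k)<h_\gamma(k)\leq k$ for almost all $k$.

Let $a_\alpha$ and $b_\alpha$ be the elements of $B^\cU$ represented by $(a^k_{h_\alpha(k)})_k$ and $(b^k_{h_\alpha(k)})_k$. Let $\Theta$ be a right inverse, and fix sequences $a'_\alpha$ and $b'_\alpha$ representing $\Theta(a_\alpha)$ and $\Theta(b_\alpha)$. By \eqref{E.positive},
\begin{equation}\label{E.ladder}
\begin{aligned}
\varphi_0(b'_\gamma(k),a'_\alpha(k))&\to0&&\text{if }\alpha<\gamma,\\
\varphi_1(b'_\gamma(k),a'_\alpha(k))&\to0&&\text{if }\gamma\leq\alpha.
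\end{aligned}
\end{equation}
Let $d$ enumerate a dense subset of the sort of $x$, and define
\[
S_\alpha(k)=\begin{cases}
\{m:\varphi_0(d(m),a'_\alpha(k))<\e/2\}&\text{if }k\in Z_\alpha,\\
\{m:\varphi_1(d(m),a'_\alpha(k))<\e/2\}&\text{if }k\notin Z_\alpha.
\end{cases}
\]

This family is centered. Indeed, let $F\subseteq\mu$ be finite and nonempty. For almost all $k$, the set $\{\alpha\in F:k\in Z_\alpha\}$ equals $F\cap\gamma$ for some $\gamma\in F\cup\{\max F+1\}$. If $k$ is large enough and $d(m)$ is close enough to $b'_\gamma(k)$, then $m\in\bigcap_{\alpha\in F}S_\alpha(k)$ by \eqref{E.ladder}.

Take $Y$ and $g$ witnessing that $\cU$ fills this family, and let $b\in B^\cU$ be the class of $d\circ g$. Since $Y\cap Z_\alpha\in\cU$ and $a'_\alpha$ represents $a_\alpha$ modulo $\cU$, we have $\varphi_0(b,a_\alpha)\leq\e/2$. Let $b'$ represent $\Theta(b)$. By \eqref{E.positive},
\[
\limsup_k\varphi_0(b'(k),a'_\alpha(k))\leq\e/2\qquad\text{for all }\alpha<\mu.
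\]
Now $b'$ and $d\circ g$ have the same class in $B^\cU$, and $\varphi_0$ is uniformly continuous. So there is $X\subseteq Y$ in $\cU$ such that
\[
|\varphi_0(b'(k),y)-\varphi_0(d(g(k)),y)|<\e/4\qquad\text{for all $k\in X$ and all $y$.}
\]
Fix $\alpha$. For almost all $k\in X$ we get $\varphi_0(d(g(k)),a'_\alpha(k))<\e$, and therefore $\varphi_1(d(g(k)),a'_\alpha(k))\geq\e$. If also $g(k)\in S_\alpha(k)$, this is possible only when $k\in Z_\alpha$. Thus $X\subseteq^*Z_\alpha$ for all $\alpha$, a contradiction.

The last assertion is the case $\lambda=\aleph_1$.
\end{proof}

\section{The iteration}\label{S.iteration}

\subsection{Constraints and types}
A \emph{constraint} is a pair $\rho=(u,R)$, where $u$ is a finite set of ordinals and $R\subseteq\bbN^u$. We read it as a statement about integers $x_\eta$, for $\eta\in u$, and call the members of $u$ its \emph{variables}. The conjunction $\rho\wedge\sigma$ has as its variables those of $\rho$ and those of $\sigma$. The constraint $\rho\rs\gamma$ has variables $u\cap\gamma$ and is obtained by existentially quantifying the others. By $\top$ we denote the true constraint with no variables, which is also the empty conjunction.

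A \emph{type} is a set of satisfiable constraints that contains $\top$ and is closed under conjunction and under all the operations $\rho\mapsto\rho\rs\gamma$.

\subsection{Admissible iterations}
Let $(\bbP_\xi,\dot\bbQ_\xi)_{\xi<\delta}$ be a finite support iteration, with limit $\bbP_\delta$. We write $W_\xi$ for the generic extension by $\bbP_\xi$. The iteration is \emph{admissible} if each stage is of one of the following three kinds, the kind being specified in the ground model.

At a \emph{linked stage} $\xi$, the poset $\dot\bbQ_\xi$ is forced to be the union of linked sets $\dot L_{\xi,l}$, for $l\in\bbN$.

At a \emph{Cohen stage} $j$, the poset $\bbQ_j$ consists of the sequences $(t_i)_{i\in\bbN}$ of finite binary strings, almost all of them empty, ordered by coordinatewise extension. It adds Cohen reals $c_{j,i}\in2^\bbN$, for $i\in\bbN$.

The remaining stages are \emph{nodes}. A node $\xi$ adds a function $g_\xi\in\bbN^\bbN$. It comes with ordinals $\beta(\xi)<j(\xi)<\xi$, specified in the ground model, where $j(\xi)$ is a Cohen stage. We call $\beta(\xi)$ the \emph{colour} of $\xi$.

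A constraint whose variables are nodes \emph{holds at $k$} if it is satisfied by $x_\eta=g_\eta(k)$. When a node $\xi$ is under discussion and the variables of $\rho$ are nodes $\leq\xi$, we put
\[
\rho[k]=\{m:\rho\text{ is satisfied by $x_\xi=m$ and $x_\eta=g_\eta(k)$ for $\eta<\xi$}\}.
\]
Thus $\rho[k]\neq\emptyset$ if and only if $\rho\rs\xi$ holds at $k$.

A node $\xi$ also comes with $\bbP_{j(\xi)}$-names for a type $\Gamma_\xi$, a function $f_\xi\in\bbN^\bbN$ and a set $X_\xi\subseteq\bbN$, and with a $\bbP_\xi$-name for a set $Y_\xi$. The following are forced.
\begin{enumerate}
\item[(N1)] Every $\rho\in\Gamma_\xi$ belongs to $W_{\beta(\xi)}$, and each variable of $\rho$ other than $\xi$ is a node of colour $\beta(\xi)$ below $j(\xi)$.
\item[(N2)] If the largest variable of $\rho\in\Gamma_\xi$ is $\eta<\xi$, then $\rho\in\Gamma_\eta$.
\item[(N3)] For each $\rho\in\Gamma_\xi$ we have $f_\xi(k)\in\rho[k]$ for almost all $k\in X_\xi$.
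\item[(N4)] $Y_\xi\subseteq X_\xi$, and each $c_{j(\xi),i}$ is eventually constant on $Y_\xi$.
\end{enumerate}
Note that (N1)--(N3) are statements about $W_{j(\xi)}$. For $\rho\in\Gamma_\xi$ let
\[
A_\rho(k)=\begin{cases}\rho[k]\cap\{f_\xi(k)\}&\text{if }k\in Y_\xi,\\ \rho[k]&\text{if }k\notin Y_\xi.\end{cases}
\]
The poset $\bbQ_\xi$ consists of the pairs $(s,\rho)$ such that $s\in\bbN^{<\bbN}$ agrees with $f_\xi$ on $Y_\xi\cap|s|$, $\rho\in\Gamma_\xi$, and $A_\rho(k)\neq\emptyset$ for all $k\geq|s|$. We call $s$ the \emph{stem}. Let $(t,\sigma)\leq(s,\rho)$ if $s\subseteq t$,
\[
t(k)\in A_\rho(k)\ \text{ for }|s|\leq k<|t|,\qquad A_\sigma(k)\subseteq A_\rho(k)\ \text{ for }k\geq|t|.
\]
The largest condition is $(\emptyset,\top)$, and $g_\xi$ is the union of the stems in the generic filter. Stems can be lengthened at will, so $g_\xi$ is total. The condition $(s,\rho)$ forces that $\rho$ holds at every $k\geq|s|$.

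\begin{lemma}\label{L.generic}
For every node $\xi$, the function $g_\xi$ agrees with $f_\xi$ on $Y_\xi$, and every $\rho\in\Gamma_\xi$ holds at almost all $k$.
\end{lemma}

\begin{proof}
The first assertion is clear. We prove the second by induction on $\xi$. Given $(s,\sigma)\in\bbQ_\xi$ and $\rho\in\Gamma_\xi$, let $\tau=\sigma\wedge\rho$. By (N2) and the inductive hypothesis, $\tau\rs\xi$ holds at almost all $k$. Together with (N3) this gives $n\geq|s|$ such that $A_\tau(k)\neq\emptyset$ for all $k\geq n$. Extend $s$ to a stem $t$ of length $n$ using values in the sets $A_\sigma(k)$. Then $(t,\tau)\leq(s,\sigma)$, and $(t,\tau)$ forces that $\rho$ holds at all $k\geq n$.
\end{proof}

\section{The countable chain condition}\label{S.ccc}

The following is the technical core of the paper.

\begin{theorem}\label{T.ccc}
Every admissible iteration has the Knaster property. In particular, it is ccc.
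\end{theorem}

Fix an admissible iteration. Its conditions are finite partial functions on $\delta$, and we allow trivial coordinates in their domains.

\begin{definition}
A condition $p$ is \emph{prepared} if there are objects in the ground model as follows.
\begin{enumerate}
\item[(P1)] For each linked stage $\xi\in\dom p$ there is $l_\xi$ with $p\rs\xi\Vdash p(\xi)\in\dot L_{\xi,l_\xi}$.
\item[(P2)] For each Cohen stage $j\in\dom p$, $p(j)$ is the canonical name of a sequence of strings. Its $i$-th string is called \emph{row} $(j,i)$.
\item[(P3)] For each node $\xi\in\dom p$ there are a stem $s_\xi$, a set $u_\xi\subseteq\dom p$, and a $\bbP_{\beta(\xi)}$-name $\dot\rho_\xi$ for a constraint with set of variables $u_\xi$, such that $p\rs\xi\Vdash p(\xi)=(s_\xi,\dot\rho_\xi)$.
\item[(P4)] For each node $\xi\in\dom p$ we have $j(\xi)\in\dom p$, and there are $i_\xi\in\bbN$ and $e_\xi\in\{0,1\}$ such that row $(j(\xi),i_\xi)$ has length $|s_\xi|$ and
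\[
p\rs\xi\Vdash c_{j(\xi),i_\xi}(k)=e_\xi\text{ for all $k\in Y_\xi$ with $k\geq|s_\xi|$}.
\]
We call this the row of $\xi$. Distinct nodes have distinct rows.
\item[(P5)] The nodes in $\dom p$ of a given colour $\beta$ have stems of the same length $n_\beta$.
\end{enumerate}
\end{definition}

The point of (P4) is that lengthening the row of $\xi$ by the digit $1-e_\xi$ forces the new coordinates out of $Y_\xi$.

\begin{lemma}\label{L.dense}
The prepared conditions are dense.
\end{lemma}

\begin{proof}
We strengthen a given $p$ in a single downward pass. At each step, take the largest ordinal $\gamma$, below those already treated, that belongs to the current $\dom p$ or is the colour of a node in it. Treat $\gamma$ as a stage, as a colour, or as both, in the way described below. This adds to $\dom p$ only ordinals below $\gamma$, so the process terminates. It also follows that when $\gamma$ is reached, the part of $\dom p$ above $\gamma$ is final and has been treated.

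\emph{A linked stage $\xi$.} Strengthen $p\rs\xi$ to obtain (P1).

\emph{A node $\xi$.} Choose $i_\xi$ different from all indices chosen so far. Using (N1), strengthen $p\rs\xi$ to obtain $s_\xi$, $u_\xi$ and $\dot\rho_\xi$ as in (P3). Using (N4), strengthen it further to obtain $e_\xi$ and $t_\xi$ for which it forces that $c_{j(\xi),i_\xi}(k)=e_\xi$ for all $k\in Y_\xi$ with $k\geq t_\xi$. Add $j(\xi)$ and the members of $u_\xi$ to the domain.

\emph{A Cohen stage $j$.} Strengthen $p\rs j$ to decide $p(j)$. Then do the following for each node $\xi\in\dom p$ with $j(\xi)=j$. Choose $h$ at least as large as $t_\xi$, $|s_\xi|$, and the length of the row of $\xi$. Lengthen this row arbitrarily to length $h$. For $|s_\xi|\leq k<h$ let
\[
m_k=\begin{cases}f_\xi(k)&\text{if }f_\xi(k)\in\rho_\xi[k],\\ \min\rho_\xi[k]&\text{otherwise,}\end{cases}
\]
where $\min\emptyset=0$. By (N1), these numbers are computed in $W_j$. We may therefore decide them by strengthening only $p\rs j$. Since $p\rs\xi$ forces $A_{\rho_\xi}(k)\neq\emptyset$, it forces $m_k\in A_{\rho_\xi}(k)$. So appending the $m_k$ to $s_\xi$ strengthens $p$. Now (P4) holds for $\xi$.

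\emph{A colour $\beta$.} Every node of colour $\beta$ in $\dom p$ already satisfies (P3) and (P4), because $\beta<j(\xi)<\xi$ for such a node $\xi$. Let $n$ be the largest length of their stems. Lengthen the row of each such $\xi$ to length $n$ by the digit $1-e_\xi$. Then $p\rs\xi$ forces that $Y_\xi$ is disjoint from $[|s_\xi|,n)$.

In $W_\beta$, define extensions $s'_\xi\in\bbN^n$ of these stems by recursion on $\xi$. For $|s_\xi|\leq k<n$, let $s'_\xi(k)$ be the least $m$ such that $\rho_\xi$ is satisfied by $x_\xi=m$ and $x_\eta=s'_\eta(k)$ for $\eta\in u_\xi\cap\xi$, or $0$ if there is none. Strengthen $p\rs\beta$ to decide all the $s'_\xi$, and replace each $s_\xi$ by $s'_\xi$.

By induction on $\xi$, this strengthens $p$. Indeed, the part of the new condition below $\xi$ forces that $s'_\eta\subseteq g_\eta$ for $\eta\in u_\xi\cap\xi$, and that $A_{\rho_\xi}(k)=\rho_\xi[k]\neq\emptyset$ for $|s_\xi|\leq k<n$. So it forces $s'_\xi(k)\in A_{\rho_\xi}(k)$ for these $k$. Now (P5) holds for $\beta$, and (P3) and (P4) still hold.

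Once a Cohen stage $j$ has been treated, the stem and the row of a node $\xi$ with $j(\xi)=j$ change only when its colour is treated, and never afterwards. Hence the final condition is prepared.
\end{proof}

Fix witnesses for each prepared $p$. The \emph{trace} of $p$ is the finite function recording the following information, with the five kinds of arguments kept apart:
\[
\xi\mapsto l_\xi,\qquad j\mapsto p(j),\qquad\xi\mapsto s_\xi,\qquad(j(\xi),i_\xi)\mapsto e_\xi,\qquad\beta\mapsto n_\beta.
\]
Its values lie in a fixed countable set.

\begin{lemma}\label{L.compatible}
Two prepared conditions whose traces agree on their common domain are compatible.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be such conditions and put $u=\dom p\cup\dom q$. Each node $\xi\in u$ has a well-defined stem $s_\xi$, and nodes of the same colour have stems of the same length. Call a row \emph{marked} if it is the row of some node in $p$ or in $q$. Each marked row has a well-defined digit $e$.

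By downward recursion on the nodes $\xi\in u$, define finite sets $\Phi_\xi$ of $\bbP_{\beta(\xi)}$-names for constraints. The set $\Phi_\xi$ consists of the names $\dot\rho_\xi$ supplied by $p$ and by $q$ (one or two of them), and of names for all the constraints
\[
\textstyle(\bigwedge\Psi)\rs\zeta,\qquad\text{where $\zeta\in u$ is a node, $\zeta>\xi$, $\beta(\zeta)=\beta(\xi)$ and $\Psi\subseteq\Phi_\zeta$.}
\]
All the variables involved belong to $u$. In $W_{j(\xi)}$, let $\rho^*_\xi$ be the conjunction of those members of $\Phi_\xi$ that belong to $\Gamma_\xi$. It is forced that $\rho^*_\xi\in\Gamma_\xi$.

We define $r$ with domain $u$, checking by induction that $r\rs\xi$ is a condition below both $p\rs\xi$ and $q\rs\xi$.

At a linked stage $\xi$, let $r(\xi)$ name a common extension of $p(\xi)$ and $q(\xi)$, or the one of them that is defined. This is possible by (P1).

At a Cohen stage $j$, the conditions $p$ and $q$ agree if both are defined. Work in $W_j$. By (N3) there is $m_j$ such that
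\begin{equation}\label{E.mj}
f_\xi(k)\in\rho^*_\xi[k]\quad\text{for all nodes $\xi\in u$ with $j(\xi)=j$ and all $k\in X_\xi\setminus m_j$.}
\end{equation}
Let $r(j)$ name the condition obtained from $p(j)$, or $q(j)$, by lengthening each marked row to length at least $m_j$, using the digit $1-e$ for that row.

At a node $\xi$, let $r(\xi)$ name $(s_\xi,\rho^*_\xi)$. Work below $r\rs\xi$. The constraints of $p(\xi)$ and $q(\xi)$ belong to $\Gamma_\xi$, so they are among the conjuncts of $\rho^*_\xi$. It therefore suffices to prove that $r(\xi)$ is a condition, that is, $A_{\rho^*_\xi}(k)\neq\emptyset$ for all $k\geq|s_\xi|$.

Suppose first that $k\in Y_\xi$, and let $j=j(\xi)$. Apply (P4) to one of $p$ and $q$ that has $\xi$ in its domain. It gives $c_{j,i_\xi}(k)=e_\xi$, whereas $r(j)$ makes $c_{j,i_\xi}$ equal to $1-e_\xi$ on $[|s_\xi|,m_j)$. Hence $k\geq m_j$. As $Y_\xi\subseteq X_\xi$, \eqref{E.mj} gives $f_\xi(k)\in A_{\rho^*_\xi}(k)$.

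Now suppose that $k\notin Y_\xi$. We must show that $\sigma=\rho^*_\xi\rs\xi$ holds at $k$. We have $\sigma\in\Gamma_\xi$, so if $\sigma$ has no variables then $\sigma=\top$. Otherwise let $\eta$ be its largest variable. Then $\eta\in u$ is a node of the same colour as $\xi$. We have $\sigma\in\Gamma_\eta$ by (N2), and $\sigma\in\Phi_\eta$ by the definition of $\Phi_\eta$. So $\sigma$ is a conjunct of $\rho^*_\eta$. Since $k\geq|s_\xi|=|s_\eta|$, the condition $r(\eta)=(s_\eta,\rho^*_\eta)$ guarantees that $\sigma$ holds at $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.ccc}]
Given uncountably many conditions, extend each to a prepared one by Lemma~\ref{L.dense}. By the $\Delta$-system lemma, uncountably many of their traces pairwise agree on common domains. Now apply Lemma~\ref{L.compatible}.
\end{proof}

\section{Proofs of Theorems~\ref{T.main}, \ref{T.any} and \ref{T.CH}}\label{S.proofs}

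Initial segments of admissible iterations are admissible, so Theorem~\ref{T.ccc} is available while an iteration is being built. In both constructions below the length has cardinality $\kappa=\kappa^{\aleph_0}$ and, by induction, each iterand is forced to have cardinality at most $\kappa$. Hence each $\bbP_\xi$ has a dense subset of cardinality at most $\kappa$. There will be $\kappa$ Cohen stages, so $\fc=\kappa$ in the final model.

When describing a type for a node that has not been chosen yet, we write $*$ for the new variable. It is regarded as larger than all ordinals, and it is renamed $\xi$ when the type is used at $\xi$.

\subsection{The model for Theorem~\ref{T.main}}
Let $\kappa=\kappa^{<\kappa}$ be uncountable; then $\kappa$ is regular. We build an admissible iteration of length $\kappa$ with $\kappa$ linked stages and $\kappa$ Cohen stages. For each pair $\beta<j<\kappa$, where $j$ is a Cohen stage, there are $\kappa$ nodes $\xi$ with $\beta(\xi)=\beta$ and $j(\xi)=j$.

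At the linked stages, the usual bookkeeping lists all $\sigma$-linked posets of cardinality less than $\kappa$. This gives Martin's Axiom for $\sigma$-linked posets.

At the nodes with parameters $\beta$ and $j$ we list all pairs consisting of a $\bbP_j$-name for a triple $(\Gamma,f,X)$ with $|\Gamma|<\kappa$, and a $\bbP_\gamma$-name, for any $\gamma<\kappa$, for a set $Y\subseteq\bbN$. Up to equivalence there are $\kappa^{<\kappa}=\kappa$ such pairs, and each is used at some node $\xi\geq\gamma$. If the triple fails (N1)--(N3), which is determined in $W_j$, it is replaced by $(\{\top\},0,\emptyset)$. If $Y$ then fails (N4), it is replaced by $\emptyset$.

For the rest of this subsection we work in $W_\kappa$. By the ccc, every set of fewer than $\kappa$ reals or constraints belongs to some $W_\gamma$ with $\gamma<\kappa$.

\begin{lemma}\label{L.step}
Let $\cU$ be a P-point and $\beta<\kappa$. Let $\Gamma$ be a type of cardinality less than $\kappa$, whose constraints lie in $W_\beta$ and whose variables are $*$ and nodes of colour $\beta$. Suppose that $(\Gamma,f,X)$ satisfies \textup{(N2)} and \textup{(N3)}. Then there are arbitrarily large nodes $\xi$ of colour $\beta$ such that $\Gamma_\xi=\Gamma$ and, if $X\in\cU$, also $g_\xi=_\cU f$.
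\end{lemma}

\begin{proof}
Take any Cohen stage $j$ above $\beta$ and above the ordinal variables of $\Gamma$, such that $(\Gamma,f,X)\in W_j$. Since $\cU$ is a P-point, there is $Z\in\cU$ on which each $c_{j,i}$ is eventually constant. The bookkeeping provides a node $\xi>j$ with data $(\Gamma,f,X)$ and $Y_\xi=X\cap Z$. Apply Lemma~\ref{L.generic}.
\end{proof}

\begin{lemma}\label{L.Pc}
If $\cU$ is a $P_\kappa$-point and $|\cR|<\kappa$, then $\cU$ has an $\cR$-transversal.
\end{lemma}

\begin{proof}
Fix $\beta<\kappa$ with $\cR\subseteq W_\beta$. Call a constraint \emph{definable} if its relation is first-order definable in $(\bbN,(R)_{R\in\cR})$. Definable constraints lie in $W_\beta$. Enumerate $\bbN^\bbN$ as $h_\alpha$, for $\alpha<\kappa$. We choose increasing nodes $\xi_\alpha$ of colour $\beta$ such that
\begin{enumerate}
\item[(a)] $g_{\xi_\alpha}=_\cU h_\alpha$, and
\item[(b)] $\Gamma_{\xi_\alpha}$ consists of the definable constraints, with variables among the $\xi_\nu$ for $\nu\leq\alpha$, that are satisfied by $x_{\xi_\nu}=h_\nu(k)$ for $\cU$-many $k$.
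\end{enumerate}
At step $\alpha$ define $\Gamma$ as in (b), with $*$ in place of $\xi_\alpha$. This is a type of cardinality less than $\kappa$. It satisfies (N2), by (b) at the earlier steps. By (a) at the earlier steps, $\{k:h_\alpha(k)\in\rho[k]\}\in\cU$ for every $\rho\in\Gamma$. Let $X\in\cU$ be a pseudointersection of these sets. Then $(\Gamma,h_\alpha,X)$ satisfies (N3), and Lemma~\ref{L.step} provides $\xi_\alpha$.

The set $\cG=\{g_{\xi_\alpha}:\alpha<\kappa\}$ meets every $=_\cU$-class. Given a definable constraint whose variables are among the $\xi_\alpha$, either it or its negation belongs to some $\Gamma_{\xi_\alpha}$. By Lemma~\ref{L.generic}, it then holds at almost all $k$ or fails at almost all $k$. So $\cG$ is an $\cR$-transversal.
\end{proof}

\begin{lemma}\label{L.fill}
Every P-point fills every centered family of cardinality less than $\kappa$.
\end{lemma}

\begin{proof}
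Let $\cU$ be a P-point and $\cS$ such a family, and fix $\beta<\kappa$ with $\cS\subseteq W_\beta$. First apply Lemma~\ref{L.step} with $f=\id$, $X=\bbN$, and the type consisting of $\top$ and the constraints $x_*\in A$ for cofinite $A$. We obtain a node $\eta$ with $g_\eta=_\cU\id$.

Next let $\Gamma$ consist of $\Gamma_\eta$ and all constraints with variables $\eta$ and $*$ of the form
\[
x_\eta\in A\quad\text{and}\quad x_*\in S(x_\eta)\text{ for all }S\in\cS_0,
\]
where $A$ is cofinite and $\cS_0\subseteq\cS$ is finite. Since $\cS$ is centered, quantifying out $x_*$ yields a member of $\Gamma_\eta$. So $\Gamma$ is a type satisfying (N2). Lemma~\ref{L.step}, with $X=\emptyset$, gives a node $\xi$ with $\Gamma_\xi=\Gamma$. By Lemma~\ref{L.generic}, for each $S\in\cS$ we have $g_\xi(k)\in S(g_\eta(k))$ for almost all $k$. Hence $g_\xi$ and $Y=\{k:g_\eta(k)=k\}$ witness that $\cU$ fills $\cS$.
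\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
In $W_\kappa$, \eqref{m.P} implies \eqref{m.strong} by Lemmas~\ref{L.Pc} and~\ref{L.transversal}. Clearly \eqref{m.strong} implies \eqref{m.all}, and \eqref{m.all} implies \eqref{m.one} by considering $(\bbN,<)$. Assume \eqref{m.one}. By Proposition~\ref{P.necessary}, $\cU$ is a P-point. So Lemma~\ref{L.fill} applies, and a second use of Proposition~\ref{P.necessary}, with $\lambda=\kappa$, gives \eqref{m.P}.
\end{proof}

\subsection{An arbitrary continuum}
Here the ultrafilter is built along with the iteration, by the familiar method of adding a tower of Mathias reals (see \cite{Ku}).

\begin{proof}[Proof of Theorem~\ref{T.any}]
The length is the ordinal product $\delta=\kappa\cdot\lambda$. Every even stage $\gamma$ is a linked stage. There we choose a nonprincipal ultrafilter $\cU_\gamma$ of $W_\gamma$ containing the sets $M_{\gamma'}$ for all even $\gamma'<\gamma$. We then use the $\sigma$-centered Mathias forcing to add an infinite pseudointersection $M_\gamma$ of $\cU_\gamma$. The sets $M_\gamma$ are $\subseteq^*$-decreasing, so these choices are possible.

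Divide the stages into consecutive groups $\gamma,\gamma+1,\gamma+2,\gamma+3$. To each group assign an ordinal $\beta\leq\gamma$ and a $\bbP_\gamma$-name for some $f\in\bbN^\bbN$, in such a way that every pair $(\beta,f)$ of the final model is eventually considered. This is possible because $\kappa^{\aleph_0}=\kappa$, $\delta$ has uncountable cofinality, and every tail of $\delta$ contains $\kappa$ groups. Stage $\gamma+1$ is a Cohen stage. Stage $\xi=\gamma+3$ is a node of colour $\beta$, with
\[
j(\xi)=\gamma+1,\qquad f_\xi=f,\qquad X_\xi=M_\gamma,\qquad Y_\xi=M_\gamma\cap M_{\gamma+2}.
\]
Its type $\Gamma_\xi$ consists of all constraints $\rho\in W_\beta$ whose variables are among $\xi$ and the earlier nodes of colour $\beta$, and for which $\{k:f(k)\in\rho[k]\}\in\cU_\gamma$. In particular, for every constraint in $W_\beta$ with such variables, $\Gamma_\xi$ contains it or its negation.

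Condition (N1) is clear, and (N3) and (N4) follow from the choice of $M_\gamma$ and $M_{\gamma+2}$. For (N2), suppose that $\rho\in\Gamma_\xi$ has largest variable $\eta<\xi$. Then $\rho$ holds at infinitely many $k$. By Lemma~\ref{L.generic} its negation is not in $\Gamma_\eta$, so $\rho\in\Gamma_\eta$. Thus the iteration is admissible.

In $W_\delta$ the sets $M_\gamma$ generate, modulo finite sets, an ultrafilter $\cU$. So does any cofinal subsequence of them of length $\lambda$. Every $Y_\xi$ belongs to $\cU$. By Lemma~\ref{L.generic}, for each $\beta<\delta$ the set $\{g_\xi:\beta(\xi)=\beta\}$ is a transversal of $\cU$ for the family of all relations in $W_\beta$. By the ccc, any fewer than $\lambda$ relations lie in one $W_\beta$. Lemma~\ref{L.transversal} completes the proof.
\end{proof}

\subsection{A P-point with no right inverse}
Szyma\'nski showed that under Martin's Axiom and $\neg$CH there are P-points that are not $P_{\aleph_2}$-points (\cite{Sz}). We construct one that also fills small centered families.

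\begin{proof}[Proof of Theorem~\ref{T.CH}]
Under CH every P-point has the required property, by \cite[Theorem~C]{Fa} and its proof. Assume $\fp=\fc>\aleph_1$. By Proposition~\ref{P.necessary}, it suffices to find a P-point that fills all centered families of cardinality at most $\aleph_1$ and is not a $P_{\aleph_2}$-point.

Fix a strictly $\subseteq^*$-decreasing sequence $T_\alpha$, for $\alpha<\omega_1$. Call $A\subseteq\bbN$ \emph{large} if for every $\alpha$ there is $\alpha'>\alpha$ such that $A\cap(T_\alpha\setminus T_{\alpha'})$ is infinite. The sets that are not large form a proper ideal. It contains the complement of each $T_\alpha$ and every pseudointersection of the $T_\alpha$. So an ultrafilter consisting of large sets is nonprincipal and is not a $P_{\aleph_2}$-point.

Let $\cF$ be a nonempty family of fewer than $\fc$ large sets, closed under finite intersections. Given $A\subseteq\bbN$, we can add $A$ or its complement to $\cF$ and keep all finite intersections large.

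Now let $F_0\supseteq F_1\supseteq\cdots$ be in $\cF$, and let $\cS$ be a centered family of cardinality at most $\aleph_1$. Consider the poset of triples $(t,n,\cS_0)$, where $t$ is a partial function from $n$ to $\bbN$ and $\cS_0\subseteq\cS$ is finite. A triple $(t',n',\cS'_0)$ extends $(t,n,\cS_0)$ if $n'\geq n$, $\cS'_0\supseteq\cS_0$, $t'\rs n=t$, and every $k\in\dom t'\setminus n$ satisfies $k\in F_n$ and $t'(k)\in S(k)$ for all $S\in\cS_0$. This poset is $\sigma$-centered.

For $F\in\cF$ and $\alpha<\omega_1$, each $F\cap F_n$ is large. So there is a single $\alpha'$ such that $E_{F,\alpha}=F\cap(T_\alpha\setminus T_{\alpha'})$ has infinite intersection with every $F_n$. Since $\cS$ is centered, for each $m$ the conditions in which $\dom t$ meets $E_{F,\alpha}\setminus m$ are dense. Take a filter meeting these dense sets, and also those that put a given $S\in\cS$ into $\cS_0$. It yields a function $g\colon Y\to\bbN$ such that $Y$ is a pseudointersection of the $F_n$, each $S\in\cS$ satisfies $g(k)\in S(k)$ for almost all $k\in Y$, and $Y\cap F$ is large for all $F\in\cF$. So $Y$ can be added to $\cF$.

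As $\fc$ is regular and $2^{\aleph_1}=\fc$, a recursion of length $\fc$ handles every set $A$, every sequence $(F_n)$, and every family $\cS$. It produces the required P-point.
\end{proof}

\section{Applications to \cstar-algebras}\label{S.Cstar}

For a \cstar-algebra $B$, let $c_\cU(B)$ be the kernel of $\pi_\cU$. A right inverse of $\pi_\cU$ is a splitting of the exact sequence
\begin{equation}\label{E.exact}
0\to c_\cU(B)\to B^\infty\to B^\cU\to0.
\end{equation}
If $B$ is unital, it does not matter whether the splitting $\Theta$ is required to be unital. Indeed, $\Theta(1)$ is represented by projections that equal $1$ on some $X\in\cU$. Reindexing along a finite-to-one map $\bbN\to X$ that is the identity on $X$ makes $\Theta$ unital. UHF algebras are understood to be infinite-dimensional.

\begin{lemma}\label{L.UHF}
Every unital \cstar-algebra with a unital UHF subalgebra has the positive order property.
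\end{lemma}

\begin{proof}
Write the subalgebra as $\bigotimes_iM_{n_i}(\mathbb C)$, with $n_i\geq2$. Choose an $n_i$-th root of unity $\zeta_i$ with $|1+\zeta_i|\leq1$, and unitaries $u_i$ and $v_i$ in the $i$-th factor with $v_iu_i=\zeta_iu_iv_i$. Let
\begin{align*}
\varphi_0(x,y)&=\max(\|xy-yx\|,\|(xy)^*xy-1\|),\\
\varphi_1(x,y)&=\max(\|xy+yx\|-1,0).
\end{align*}
If both values were less than $1/4$, we would have
\[
\sqrt3<2\|xy\|\leq\|xy-yx\|+\|xy+yx\|<3/2,
\]
which is false. The elements $a^k_i=u_i$ and $b^k_l=v_lv_{l+1}\cdots v_k$ satisfy the second clause of Definition~\ref{D.POP}.
\end{proof}

Under CH, the sequence \eqref{E.exact} for a UHF algebra splits exactly when $\cU$ is a P-point (\cite[Theorem~F]{Fa}). Our three theorems and Lemma~\ref{L.UHF} give the following.

\begin{corollary}
\begin{enumerate}
\item It is consistent with every possible value of $\fc$ that, for some $\cU$, the sequence \eqref{E.exact} splits for all separable \cstar-algebras.
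\item In the models of Theorem~\ref{T.main}, \eqref{E.exact} splits for one UHF algebra if and only if it splits for all separable \cstar-algebras, if and only if $\cU$ is a $P_\fc$-point.
\item If $\fp=\fc>\aleph_1$, then there is a P-point for which \eqref{E.exact} splits for no UHF algebra. \qed
\end{enumerate}
\end{corollary}

For the last clause, note that the P-point constructed for Theorem~\ref{T.CH} does not depend on $B$.

\section{Concluding remarks}\label{S.remarks}

The bound on the language in Theorem~\ref{T.main}\eqref{m.strong} is sharp. Let $B$ be $\bbN$ with a predicate for each of its subsets, and suppose that $\Theta$ is a right inverse of $\pi_\cU$. If $g$ represents the image under $\Theta$ of the class of the identity function, then $g^{-1}(A)$ is cofinite for every $A\in\cU$. The range of $g$ is then an infinite pseudointersection of $\cU$, which is impossible.

In \cite{Fa} the right inverse is obtained from an isomorphism between $B^\infty$ and an ultrapower of the structure of continuous functions from the Cantor space into $B$. Our construction produces no such isomorphism, and it does not decide whether the conclusion of \cite[Theorem~E]{Fa} can hold when CH fails. We also leave two other questions open.

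\begin{question}
Is the equivalence in Theorem~\ref{T.main} consistent with the full Martin's Axiom and $\neg$CH?
\end{question}

\begin{question}
Can the hypothesis $\fp=\fc$ in Theorem~\ref{T.CH} be weakened to the existence of a P-point?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFZ}
J.~Baumgartner, R.~Frankiewicz, and P.~Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{BYBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model Theory with Applications to Algebra and Analysis, Vol.~II, London Math. Soc. Lecture Note Ser., vol.~350, 2008, pp.~315--427.

\bibitem{Bl}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, pp.~395--489.

\bibitem{DFV}
B.~De~Bondt, I.~Farah, and A.~Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.

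\bibitem{Fa}
I.~Farah, \emph{Between reduced powers and ultrapowers}, J. Eur. Math. Soc. \textbf{25} (2023), arXiv:1904.11776.

\bibitem{FaSh}
I.~Farah and S.~Shelah, \emph{Between reduced powers and ultrapowers, II}, Trans. Amer. Math. Soc. \textbf{375} (2022), arXiv:2011.07352.

\bibitem{Ku}
K.~Kunen, \emph{Set theory: An introduction to independence proofs}, North-Holland, 1980.

\bibitem{La}
R.~Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance}, Logic Colloquium '78, North-Holland, 1979, pp.~299--302.

\bibitem{Sz}
A.~Szyma\'nski, \emph{On the existence of $P(\aleph)$-points for $\aleph_0<\aleph<\mathfrak c$}, Colloq. Math. \textbf{37} (1977).

\bibitem{ToFa}
S.~Todorcevic and I.~Farah, \emph{Some applications of the method of forcing}, Yenisei, Moscow, 1995.

\bibitem{Wo}
W.~H. Woodin, \emph{A discontinuous homomorphism from $C(X)$ without CH}, J. London Math. Soc. (2) \textbf{48} (1993), 299--315.

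\end{thebibliography}

\end{document}
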